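\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmdimM}{\underline{\mathrm{mdim}}_{\mathrm{M}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[Attractors and mean dimension]
{Attractors and a short proof of the Hurewicz-type theorem
for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
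Huo, Ouyang, Shi and Tsukamoto recently proved that the mean dimension
of a dynamical system exceeds that of a factor by at most the lower
conditional metric mean dimension. We give a short proof. Gradient
ascent of an explicit potential compresses all fibers simultaneously
onto low-dimensional attractors, and the classical Hurewicz theorem
applies to their union. The argument needs no Morse theory, homotopy
groups or continuous selections, and it treats finite and infinite
mean dimension together.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropy and mean dimension}

The aim of this paper is to give a short proof of the main theorem of
Huo, Ouyang, Shi and Tsukamoto \cite{HOST}. Its most striking
consequence is easy to state, so we start there.

By a \textbf{dynamical system} $(X,T)$ we mean a homeomorphism $T$ of a
nonempty compact metrizable space $X$. Gromov's mean dimension
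\cite{Gromov} vanishes for every system of finite entropy, by a theorem
of Lindenstrauss and Weiss \cite[Theorem 4.2]{LW}. Shi and Tsukamoto
\cite[Problem 1.7]{ST} asked for a relative version, which was obtained
in \cite{HOST}.

\begin{theorem}[{\cite[Theorem 1.3]{HOST}}]\label{thm:entropy}
If an equivariant continuous map $\pi\colon(X,T)\to(Y,S)$ has finite
topological conditional entropy, then $\mdim(X,T)\le\mdim(Y,S)$.
\end{theorem}

\subsection{The Hurewicz-type inequality}

For a subset $A$ of a space with metric $\dd$, write
$\#(A,\dd,\varepsilon)$ for the least number of sets of diameter less
than $\varepsilon$ that cover $A$. Requiring the sets to be open does
not change this number. An \textbf{$\varepsilon$-embedding} is a
continuous map whose fibers have diameter less than $\varepsilon$, and
$\widim_\varepsilon(X,\dd)$ is the least dimension of a finite
simplicial complex that receives an $\varepsilon$-embedding from $X$.

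Given $(X,T)$ and a compatible metric $\dd$, put
$\dd_N(x,x')=\max_{0\le j<N}\dd(T^jx,T^jx')$. The \textbf{mean
dimension} is
\[
\mdim(X,T)=\lim_{\varepsilon\to0}\lim_{N\to\infty}
\frac{\widim_\varepsilon(X,\dd_N)}{N}.
\]
For a continuous map $\pi\colon X\to Y$ with $\pi\circ T=S\circ\pi$, put
\[
S_\delta(\pi)=\lim_{N\to\infty}\frac1N
\log\sup_{y\in Y}\#(\pi^{-1}(y),\dd_N,\delta),
\qquad
\lmdimM(\pi,T,\dd)=\liminf_{\delta\to0}
\frac{S_\delta(\pi)}{\log(1/\delta)}.
\]
The latter is Liang's \textbf{lower conditional metric mean dimension}
\cite{Liang}. The \textbf{topological conditional entropy} is
$\sup_{\delta>0}S_\delta(\pi)$, so Theorem \ref{thm:entropy} is a
special case of the next statement.

\begin{theorem}[Main theorem, {\cite[Theorem 1.5]{HOST}}]\label{thm:main}
For every equivariant continuous map $\pi\colon(X,T)\to(Y,S)$ of
dynamical systems and every compatible metric $\dd$ on $X$,
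\[
\mdim(X,T)\le\mdim(Y,S)+\lmdimM(\pi,T,\dd).
\]
\end{theorem}

When $Y$ is a point, this is \cite[Theorem 4.2]{LW}. The case where $X$
is the full shift on a cube was treated in \cite{ST,T2} by means of
Klartag's version \cite{Klartag} of Gromov's waist inequality
\cite{Gromov_waist}. The inequality becomes false if its last term is
replaced by the supremum of the mean dimensions of the fibers
\cite{T1}.

Our proof quotes two classical theorems. In both, $\dim$ is the
covering dimension.
\begin{itemize}
\item[(H)] (Hurewicz \cite[Theorem VI 7]{HW}.) If $p\colon\Lambda\to Q$
is a continuous map of compact metrizable spaces, $\Lambda\ne\emptyset$,
and all fibers have dimension at most $m$, then
$\dim\Lambda\le\dim Q+m$.
\item[(S)] (Szpilrajn \cite{Sz}, \cite[Chapter VII]{HW}.) If $k\ge1$ is
an integer and a compact set $A\subset\R^n$ has zero $k$-dimensional
Hausdorff measure, then $\dim A\le k-1$.
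\end{itemize}

\subsection{A waist inequality for maps to the cube}

Let $X$ be a nonempty compact metrizable space and let
$\Phi=(\Phi_1,\dots,\Phi_n)\colon X\to[0,1]^n$ be continuous. The
\textbf{face width} $\W(\Phi)$ is the least dimension of a finite
simplicial complex $P$ admitting a continuous map
$\varphi\colon X\to P$ such that
\begin{equation}\label{eq:faces}
\Phi_i(x)=0\ \text{ and }\ \Phi_i(x')=1\ \text{ for some }i
\quad\Longrightarrow\quad \varphi(x)\ne\varphi(x').
\end{equation}
The choice $\varphi=\Phi$ shows that $\W(\Phi)\le n$. We write
$\norm{\cdot}_\infty$ for the max-norm and $\norm{\cdot}$ for the
Euclidean norm and its operator norm.

\begin{theorem}[Waist inequality]\label{thm:waist}
Let $X$ and $\Phi$ be as above, and let $f\colon X\to Q$ be a
continuous map to a compact metrizable space. Suppose that an integer
$k$ and a real number $s$ satisfy
\[
0<s<k-2,\qquad \dim Q+k\le\W(\Phi).
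\]
Then, for every $r>0$,
\[
\sup_{y\in Q}\#\bigl(\Phi(f^{-1}(y)),\norm{\cdot}_\infty,r\bigr)
\ge\frac1{6\cdot2^n}\Bigl(\frac{\kappa}{r}\Bigr)^s,
\qquad\text{where }\ \kappa=\sqrt{\frac{k-s-2}{12n}}.
\]
\end{theorem}

For example, if $\Phi$ is the identity of $[0,1]^n$, then $\W(\Phi)=n$
by Lebesgue's covering theorem, and any positive exponent
$s<n-\dim Q-2$ is allowed. In the dynamical application, $n$, $k$ and
$s$ grow linearly with the time $N$. What matters is that $\kappa$ then
stays bounded below and the prefactor decays only exponentially.

The idea of the proof is as follows. If all fibers are small, each lies
in a superlevel set of a potential $u_y$ on which the Hessian has
negative trace on every $k$-plane. Such potentials can be averaged, so
a partition of unity makes $u_y$ continuous in $y$. Gradient ascent of
$u_y$ contracts $k$-dimensional volume, and hence its attractor has
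dimension less than $k$. By (H), the union of the attractors has
dimension less than $\dim Q+k$. Finally, a reflection symmetry forces
the ascent to preserve the faces of the cube, so we never have to
estimate how far points move.

We compare this with the two earlier proofs known to us, both in
\cite{HOST}. The shorter one \cite[\S3.3]{HOST} models $X$ by a
polyhedron, builds moving centers from a coloring of the base, counts a
net in a dual cubical skeleton, retracts onto a grid, and compares two
notions of radius. Its core is an avoidance statement, proved by Morse
theory on spheres and an induction over skeleta. None of these steps is
needed here. On the other hand, because of the factor $2^{-n}$, Theorem
\ref{thm:waist} is comparable to the weaker waist inequality
\cite[Theorem 3.3]{HOST}. We do not reprove the sharper
\cite[Theorem 1.6]{HOST}, which Theorem \ref{thm:main} does not require.

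Several ingredients are borrowed. The reduction in \S\ref{sec:main} is
a shortened form of \cite[\S2]{HOST}. The use of regularized
inverse-power potentials and of partial traces of their Hessians comes
from \cite[\S4]{HOST}, where it is linked to the $p$-plurisubharmonic
functions of Harvey and Lawson \cite{HL}. Compressing a subset of a
cube while preserving faces is the method of \cite{LW}. The dimension
bound for attractors is due to Douady and Oesterl\'e \cite{DO} and,
independently, Il'yashenko (see \cite{Hunt}). Our contribution is to
move the fibers themselves along the gradient of a symmetrized periodic
potential, which reduces the problem to (H).

\subsection{Organization of the paper}

Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem
\ref{thm:waist}. Section \ref{sec:waist} deduces Theorem
\ref{thm:waist} from two propositions, which are proved in
\S\ref{sec:kernel} and \S\ref{sec:attractor}.

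\subsection{Use of generative AI}

The argument and the text were produced by an AI model (Claude) and
have not been refereed.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume that the right-hand side is finite. Choose real numbers
with
\[
\mdim(Y,S)<b,\qquad \lmdimM(\pi,T,\dd)<\alpha<\beta<a,
\]
and fix $\varepsilon>0$. It is enough to prove that
$\widim_{3\varepsilon}(X,\dd_N)\le(a+b)N$ for infinitely many $N$.

\step{Step 1: A map to the cube.}
Choose $x_1,\dots,x_\ell\in X$ such that every point of $X$ is within
distance $\varepsilon$ of one of them. Define $F\colon X\to[0,1]^\ell$
and $F_N\colon X\to[0,1]^{\ell N}$ by
\[
F(x)_i=\min\Bigl\{1,\max\Bigl\{0,\frac{\dd(x,x_i)}{\varepsilon}-1
\Bigr\}\Bigr\},\qquad
F_N(x)=\bigl(F(T^jx)\bigr)_{0\le j<N}.
\]
Then $\norm{F_N(x)-F_N(x')}_\infty\le\dd_N(x,x')/\varepsilon$. If
$\dd(T^jx,T^jx')\ge3\varepsilon$ and $\dd(T^jx,x_i)\le\varepsilon$,
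then $F(T^jx)_i=0$ and $F(T^jx')_i=1$. So a continuous map satisfying
\eqref{eq:faces} for $\Phi=F_N$ separates any two points at
$\dd_N$-distance at least $3\varepsilon$. Its fibers are compact, so it
is a $3\varepsilon$-embedding. Hence
\begin{equation}\label{eq:widim}
\widim_{3\varepsilon}(X,\dd_N)\le\W(F_N).
\end{equation}

\step{Step 2: A map with small fibers.}
Put $\kappa_0=\sqrt{(a-\beta)/(13\ell)}$. Since
$\lmdimM(\pi,T,\dd)<\alpha<\beta$, there is a small $\delta>0$ with
\begin{equation}\label{eq:delta}
S_\delta(\pi)<\alpha\log(1/\delta),\qquad
\delta^{-\alpha}<2^{-\ell}(\kappa_0\varepsilon/\delta)^\beta.
\end{equation}
Choose $m$ such that every $\pi^{-1}(y)$ is covered by at most
$\delta^{-\alpha m}$ open subsets of $X$ of $\dd_m$-diameter less than
$\delta$. By compactness, these sets also cover the preimage of a
neighborhood of $y$. Fix a compatible metric $\dd'$ on $Y$, and let
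$\tau>0$ be a Lebesgue number of the cover by these neighborhoods. Then
\[
\#(\pi^{-1}(B),\dd_m,\delta)\le\delta^{-\alpha m}
\quad\text{for all }B\subset Y\text{ with }\diam(B,\dd')<\tau.
\]

Let $N$ be a large multiple of $m$. As $\mdim(Y,S)<b$, there is a
$\tau$-embedding $\psi$ of $(Y,\dd'_N)$ into a finite simplicial
complex $Q$ with $\dim Q<bN$. If $B$ is a fiber of $\psi$, then
$\diam(S^{jm}B,\dd')<\tau$ for $0\le j<N/m$, and
\[
\pi^{-1}(B)\subset\bigcap_{0\le j<N/m}T^{-jm}\pi^{-1}(S^{jm}B).
\]
Intersecting the corresponding $N/m$ covers gives
$\#(\pi^{-1}(B),\dd_N,\delta)\le\delta^{-\alpha N}$. Therefore
$f=\psi\circ\pi$ satisfies
\begin{equation}\label{eq:fibers}
\sup_{y\in Q}\#\bigl(F_N(f^{-1}(y)),\norm{\cdot}_\infty,
\delta/\varepsilon\bigr)\le\delta^{-\alpha N}.
\end{equation}

\step{Step 3: Conclusion.}
Take $n=\ell N$, $k=\lceil aN\rceil$, $s=\beta N$ and
$r=\delta/\varepsilon$. For large $N$ we have $0<s<k-2$ and
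$\kappa\ge\kappa_0$. If $\dim Q+k\le\W(F_N)$, then Theorem
\ref{thm:waist} and \eqref{eq:fibers} give
\[
\delta^{-\alpha N}\ge\frac16
\bigl(2^{-\ell}(\kappa_0\varepsilon/\delta)^\beta\bigr)^N,
\]
which by \eqref{eq:delta} fails for large $N$. Thus
$\W(F_N)\le\dim Q+k-1\le(a+b)N$ for all large multiples $N$ of $m$.
Together with \eqref{eq:widim}, this proves the theorem. \qed

\section{Two propositions and the proof of Theorem \ref{thm:waist}}
\label{sec:waist}

\subsection{The two propositions}

The first proposition supplies the building block of the potential.
Here $\nabla^2$ denotes the Hessian matrix.

\begin{proposition}[A periodic kernel]\label{prop:kernel}
Let $k\le n$ be integers, let $0<s<k-2$ and $r>0$, and let $\kappa$ be
as in Theorem \ref{thm:waist}. There is a smooth function
$v\colon\R^n\to(0,\infty)$, even and $2$-periodic in each coordinate,
such that
\begin{enumerate}
\item[(a)] $v(z)\ge1$ whenever $\norm{z}_\infty\le r$;
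\item[(b)] $\tr\bigl(\Pi\,\nabla^2v(z)\bigr)
\le s\bigl(6(r/\kappa)^s-v(z)\bigr)$ for every $z\in\R^n$ and every
orthogonal projection $\Pi$ of rank $k$.
\end{enumerate}
\end{proposition}

For an $n\times n$ matrix $L$, let $\omega_k(L)$ be the product of its
$k$ largest singular values. This is the operator norm of the $k$-th
exterior power of $L$, so $\omega_k$ is continuous and
submultiplicative.

\begin{proposition}[Volume contraction \cite{DO}]\label{prop:attractor}
Let $1\le k\le n$, let $g\colon\R^n\to\R^n$ be a $C^1$ map, and let $A$
be a compact set with $g(A)=A$. If $Dg(z)$ is invertible and
$\omega_k(Dg(z))<1$ for all $z\in A$, then $\dim A\le k-1$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:waist}}

Note that $k\le\W(\Phi)\le n$, and take $v$ from Proposition
\ref{prop:kernel}. Let $M$ be the supremum in the theorem, and suppose
for a contradiction that
\begin{equation}\label{eq:small}
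6\cdot2^nM(r/\kappa)^s<1.
\end{equation}

\step{Step 1: A family of potentials.}
For each $y\in Q$, the set $\Phi(f^{-1}(y))$ is covered by at most $M$
open $\norm{\cdot}_\infty$-balls of radius $r$. By compactness, these
balls cover $\Phi(f^{-1}(V))$ for an open neighborhood $V$ of $y$.
Choose finitely many such neighborhoods $V_j$ covering $Q$, and a
subordinate partition of unity $(\lambda_j)$. Let $C_j$ consist of the
centers of the balls for $V_j$ and all their images under sign changes
of the coordinates. Thus $|C_j|\le2^nM$. Set
\[
u_y(z)=\sum_j\lambda_j(y)\sum_{p\in C_j}v(z-p)
\qquad(y\in Q,\ z\in\R^n).
\]
This function and its $z$-derivatives are continuous and bounded on
$Q\times\R^n$. It is even and $2$-periodic in each $z_i$, hence
symmetric about both $z_i=0$ and $z_i=1$. So
\begin{equation}\label{eq:tangent}
\partial_iu_y(z)=0\quad\text{whenever }z_i\in\{0,1\}.
\end{equation}
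If $\lambda_j(f(x))>0$, then $\norm{\Phi(x)-p}_\infty<r$ for some
$p\in C_j$. Hence (a) gives
\begin{equation}\label{eq:level}
u_{f(x)}(\Phi(x))\ge1\qquad(x\in X).
\end{equation}
Summing (b) and using \eqref{eq:small}, we get
\begin{equation}\label{eq:trace}
\tr\bigl(\Pi\,\nabla^2u_y(z)\bigr)<s\bigl(1-u_y(z)\bigr)
\end{equation}
for every orthogonal projection $\Pi$ of rank $k$.

\step{Step 2: Gradient ascent.}
Choose $h>0$ with $h\norm{\nabla^2u_y(z)}\le1/2$ for all $y,z$, and
define
\[
g_y(z)=z+h\nabla u_y(z),\qquad G(y,z)=(y,g_y(z)).
\]
The derivative $Dg_y=I+h\nabla^2u_y$ is symmetric and positive
definite. In particular, the $i$-th coordinate of $g_y(z)$ increases
with $z_i$. By \eqref{eq:tangent}, it equals $z_i$ when
$z_i\in\{0,1\}$. Therefore $g_y$ maps the cube $[0,1]^n$ into itself,
and it maps each of the faces $\{z_i=0\}$ and $\{z_i=1\}$ into itself.
Moreover, Taylor's formula gives
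\[
u_y(g_y(z))\ge u_y(z)+\tfrac34h\norm{\nabla u_y(z)}^2\ge u_y(z).
\]
So the continuous map $G$ sends the compact set
\[
K=\{(y,z)\in Q\times[0,1]^n\mid u_y(z)\ge1\}
\]
into itself. By \eqref{eq:level}, $K$ contains $(f(x),\Phi(x))$ for
every $x\in X$.

\step{Step 3: The dimension of the attractor.}
The nonempty compact sets $G^t(K)$, $t=0,1,2,\dots$, decrease. Their
intersection $\Lambda$ is therefore nonempty and compact, and
$G(\Lambda)=\Lambda$. Consequently, each slice
$\Lambda_y=\{z\mid(y,z)\in\Lambda\}$ satisfies
$g_y(\Lambda_y)=\Lambda_y$.

Let $z\in\Lambda_y$, and let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues
of $\nabla^2u_y(z)$. Apply \eqref{eq:trace} to the projection onto the
span of the first $k$ vectors of a corresponding orthonormal eigenbasis.
Since $u_y(z)\ge1$, we get $\mu_1+\dots+\mu_k<0$. The singular values
of $Dg_y(z)$ are the positive numbers $1+h\mu_i$, so
\[
\omega_k(Dg_y(z))=\prod_{i=1}^k(1+h\mu_i)
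\le e^{h(\mu_1+\dots+\mu_k)}<1.
\]
Proposition \ref{prop:attractor} gives $\dim\Lambda_y\le k-1$ for every
$y$. Applying (H) to the projection $\Lambda\to Q$, we obtain
\[
\dim\Lambda\le d:=\dim Q+k-1.
\]

\step{Step 4: Returning to $X$.}
Give $Q\times[0,1]^n$ the maximum of a compatible metric on $Q$ and the
max-norm distance. Since $\dim\Lambda\le d$, we can cover $\Lambda$ by
finitely many closed sets of diameter less than $1$, no $d+2$ of which
have a common point. Sufficiently small open neighborhoods
$U_1,\dots,U_J$ of these sets retain both properties. By compactness,
their union contains $G^t(K)$ for some $t$. Put
\[
\Psi(x)=G^t(f(x),\Phi(x)).
\]
The open sets $\Psi^{-1}(U_j)$ cover $X$. A subordinate partition of
unity $\varphi=(\varphi_1,\dots,\varphi_J)$ has at most $d+1$ nonzero
entries at each point, so it maps $X$ into the $d$-skeleton of the
standard simplex in $\R^J$.

Suppose that $\Phi_i(x)=0$ and $\Phi_i(x')=1$. Since the maps $g_y$
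preserve faces, the $z_i$-coordinates of $\Psi(x)$ and $\Psi(x')$ are
still $0$ and $1$. Hence no $U_j$ contains both points, and
$\varphi(x)\ne\varphi(x')$. Thus $\varphi$ satisfies \eqref{eq:faces},
and $\W(\Phi)\le d<\dim Q+k$. This contradicts the hypothesis. \qed

\section{Proof of Proposition \ref{prop:kernel}}\label{sec:kernel}

In this section $\pi$ is the usual constant. The function
$c(t)=2\pi^{-2}(1-\cos\pi t)$ is even and $2$-periodic, and
\[
0\le c(t)\le t^2,\qquad c'(t)^2\le4c(t),\qquad
c''(t)=2-\pi^2c(t)\ge2-10c(t).
\]
Define
\[
q(z)=nr^2+\sum_{i=1}^nc(z_i),\qquad
v(z)=\Bigl(\frac{2nr^2}{q(z)}\Bigr)^{s/2}.
\]
If $\norm{z}_\infty\le r$, then $q(z)\le2nr^2$, which proves (a).

For (b), differentiate twice:
\[
\nabla^2v=\frac{sv}{2q}\left(\frac{s+2}{2}\cdot
\frac{\nabla q\,(\nabla q)^T}{q}-\nabla^2q\right).
\]
The diagonal entries of $\Pi$ lie in $[0,1]$ and add up to $k$. Hence
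\[
\tr\bigl(\Pi\,\nabla q\,(\nabla q)^T\bigr)\le\norm{\nabla q}^2\le4q,
\qquad
\tr(\Pi\,\nabla^2q)=\sum_{i=1}^n\Pi_{ii}\,c''(z_i)\ge2k-10q.
\]
As $k-s-2=12n\kappa^2$, it follows that
\[
\tr(\Pi\,\nabla^2v)\le sv\Bigl(5-\frac{12n\kappa^2}{q}\Bigr).
\]
If $q\le2n\kappa^2$, the right-hand side is at most $-sv$. If
$q>2n\kappa^2$, then $v<(r/\kappa)^s$, and the right-hand side is at
most $5sv\le s\bigl(6(r/\kappa)^s-v\bigr)$. In both cases (b) holds.
\qed

\section{Proof of Proposition \ref{prop:attractor}}\label{sec:attractor}

We include the standard argument. Assume $A\ne\emptyset$. By
compactness and submultiplicativity, we may replace $g$ by an iterate
and assume that
\[
\omega_k(Dg(z))\le\theta:=\tfrac12(8\sqrt n)^{-k}\qquad(z\in A).
\]
Since $g$ is $C^1$ and $\norm{Dg^{-1}}:=\norm{(Dg(z))^{-1}}$ is bounded
for $z\in A$, there is $\eta>0$ such that
\[
\bigl\lVert(Dg(z))^{-1}\bigl(g(z')-g(z)\bigr)\bigr\rVert\le2\norm{z'-z}
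\qquad(z,z'\in A,\ \norm{z'-z}\le\eta).
\]

Let $E\subset A$ have Euclidean diameter $t\le\eta$. Pick $z\in E$, and
let $\sigma_1\ge\dots\ge\sigma_n>0$ be the singular values of $Dg(z)$.
Then $g(E)$ lies in an ellipsoid with semi-axes $2t\sigma_i$, and hence
in a rectangular box with sides $4t\sigma_i$. This box is covered by at
most
\[
\prod_{i=1}^k\lceil\sigma_i/\sigma_k\rceil\le2^k\theta\,\sigma_k^{-k}
\]
cubes of side $4t\sigma_k$. Each cube has diameter
$4\sqrt n\,t\sigma_k\le t$, because $\sigma_k\le\theta^{1/k}$. The
$k$-th powers of these diameters add up to at most
$(8\sqrt n)^k\theta\,t^k=t^k/2$.

Now take a finite cover of $A$ by subsets $E$ of diameter at most
$\eta$. Apply this construction to each $E$ and intersect the cubes
with $A$. Since $g(A)=A$, the result is again such a cover, and
$\sum(\diam\,E)^k$ has been at least halved. Repeating, we see that $A$
has zero $k$-dimensional Hausdorff measure. By (S), $\dim A\le k-1$.
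\qed

\end{document}
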